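\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\vspace{6pt}\noindent}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{{\cal F}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Integrable defects for all affine Toda field theories}

\vspace{2cm}
{\bf ABSTRACT}
\end{center}
A Lagrangian defect is constructed for every affine Toda field theory, twisted or untwisted, by a single formula in the root data. This includes the exceptional models, which have resisted earlier constructions. The defect is shown to conserve energy and momentum, to come from a B\"acklund transformation and to possess a defect matrix. The whole hierarchy of local charges is conserved once defect contributions are added, and the modified charges are in involution. For every diagram other than $a_{2k}^{(1)}$ there is a real form with positive energy, whose ground state transmits waves without reflection.
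\vfill
\end{titlepage}

\section{Introduction}

Two copies of an integrable field theory can sometimes be joined at a point so that the fields jump there while momentum and higher spin charges stay conserved \cite{bcz}. If the junction carries no variables of its own (type I), the only affine Toda models that allow this are those of the $a_r^{(1)}$ series \cite{bcz,czcomments}. Corrigan and Zambon \cite{cz} placed an additional variable on the defect (type II) and thereby accommodated the Tzitz\'eica model. They left two questions open: whether every affine Toda model supports a defect, and whether defects of the new kind can be proved integrable.

\p Both questions have been partly answered. Type II defects were given for $a_r^{(1)}$ in \cite{czquantum}, and Robertson \cite{robertson} obtained defects for $c_n^{(1)}$, $d_n^{(2)}$ and $a_{2n}^{(2)}$ by folding. Bristow and Bowcock \cite{bb} derived the condition for momentum conservation with any number of defect variables, and solved it for the $a$, $b$, $c$ and $d$ series. Defect matrices, which generate infinitely many charges, have been calculated for the type II sine-Gordon and Tzitz\'eica defects \cite{aagz} and for $d_4^{(1)}$ \cite{bristow}. Involution has been addressed by $r$-matrix methods for sine-Gordon and $a_r^{(1)}$ \cite{hk,caudrelier,doikou}, but was left aside for the generalised type II defects \cite{bristow}. The absence of the $e$ series was remarked upon in \cite{corrigan}, and no momentum conserving Lagrangian defect appears to have been found for it since.

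\p The purpose of this article is to treat all affine root systems at once. The defect is defined by the Lagrangian \eqref{lagrangian} with the potential \eqref{fg}, \eqref{solution}. For every affine Toda model it will be shown that:
\begin{enumerate}
\item[(i)] energy and momentum are conserved (sections 2 and 3);
\item[(ii)] the defect conditions extend to a B\"acklund transformation (section 4);
\item[(iii)] there is a defect matrix, and every charge of the local hierarchy, of either sign of spin, is conserved after a local defect term is added (section 5);
\item[(iv)] these charges are in involution for the equal-time symplectic structure of the Lagrangian (section 6).
\end{enumerate}
Apart from $a_{2k}^{(1)}$, each model also has a real defect with positive energy. Its ground state and transmission matrix are found in section 7.

\p Several ideas are borrowed. The products in \eqref{solution} are classical analogues of the difference operators by which Gerasimov, Kharchev, Lebedev and Oblezin \cite{gklo} represent quantum groups, attached here to the nodes of an affine diagram instead of a finite one. The description of Toda solutions by moving poles goes back to \cite{rs,kz}. The local gauge transformation of section 5 is the one that relates regular Miura opers to Bethe equations \cite{opers}, and the function \eqref{master} is a trigonometric master function of the kind used there. The appeal to Liouville's theorem is familiar from the Zakharov--Shabat dressing method.

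\section{Enlarging the framework}

Let $\alpha_0,\dots,\alpha_r\in\mathbb R^r$ be the simple roots of an affine Dynkin diagram, and put $d_i=\alpha_i^2/2$, $\alpha_i^\vee=\alpha_i/d_i$. For $i\ne j$ the numbers $\alpha_i\cdot\alpha_j^\vee$ are non-positive integers. Up to scale, the roots and the coroots each satisfy one linear relation,
$$\sum_i n_i\alpha_i=0,\qquad \sum_i m_i\alpha_i^\vee=0,$$
where the $n_i$, and likewise the $m_i$, are positive integers with no common factor. With $\partial_\pm=\partial_t\pm\partial_x$, the bulk theory is
$${\cal L}_u=\tfrac12(u_t^2-u_x^2)-U(u),\qquad U(u)=\sum_i n_i\left(e^{\alpha_i\cdot u}-1\right),\qquad \partial_+\partial_-u=-U'(u).$$
The fields $u$ (for $x<0$) and $v$ (for $x>0$) may be complex. They are taken to be smooth up to $x=0$ and to approach a vacuum, where all the exponentials equal one, rapidly as $|x|\to\infty$.

\p Choose a list $\beta_1,\dots,\beta_M$, in any order, in which each $\alpha_i$ occurs $m_i$ times. Thus $M$ is the dual Coxeter number and
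\begin{equation}\label{balance}
\sum_a\beta_a^\vee=0.
\end{equation}
The notation $a\in i$ means $\beta_a=\alpha_i$, and then $n_a,m_a,d_a$ stand for $n_i,m_i,d_i$. The defect carries a pair of variables $q_a(t),\lambda_a(t)$ for each entry of the list. The $q_a$ parametrise the discontinuity at $x=0$ according to
\begin{equation}\label{pq}
p=\frac{u+v}{2},\qquad q=\frac{u-v}{2}=\sum_a\beta_a^\vee q_a.
\end{equation}
This does not restrict $u$ and $v$, since the coroots span $\mathbb R^r$. The Lagrangian is
\begin{equation}\label{lagrangian}
{\cal L}=\theta(-x){\cal L}_u+\theta(x){\cal L}_v+\delta(x)\left(\frac{u\cdot v_t-v\cdot u_t}{2}+4\sum_a\frac{\lambda_a\dot q_a}{d_a}-f-g\right),
\end{equation}
with
\begin{equation}\label{fg}
f=\sum_a f_a,\quad g=\sum_a g_a,\qquad f_a=e^{\beta_a\cdot p-\lambda_a}X_a,\quad g_a=e^{\lambda_a}Y_a,
\end{equation}
where $X_a,Y_a$ are functions of $q_1,\dots,q_M$ still to be chosen. Unlike the multi-component proposal of \cite{cz}, this has more variables $q_a$ than $q$ has components. A linear change of variables places it in the general class of \cite{bb}, and \eqref{condition} below is their momentum condition in the present coordinates.

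\p Write $\partial_a=\partial/\partial q_a$, at fixed $p$ and $\lambda_b$. Varying $p$, $\lambda_a$ and $q_a$ gives the defect conditions
\begin{equation}\label{dc}
\partial_+q=-\frac12\sum_a\beta_af_a,\qquad
\dot q_a=\frac{d_a}{4}(g_a-f_a),\qquad
\dot\lambda_a=\frac12\,\beta_a\cdot\partial_-p-\frac{d_a}{4}\,\partial_a(f+g).
\end{equation}
The first two imply $\partial_-q=\frac12\sum_a\beta_ag_a$. In terms of the bracket
$$\{A,B\}=\sum_ad_a\left(\partial_aA\,\frac{\partial B}{\partial\lambda_a}-\frac{\partial A}{\partial\lambda_a}\,\partial_aB\right),$$
it follows that
$$\dot f=-\partial_+p\cdot\partial_+q+\tfrac14\{f,g\},\qquad \dot g=\partial_-p\cdot\partial_-q-\tfrac14\{f,g\}.$$
The bulk energy ${\cal E}$ and the bulk momentum ${\cal P}=\int_{-\infty}^0u_x\cdot u_t\,dx+\int_0^\infty v_x\cdot v_t\,dx$ satisfy
$$\dot{\cal E}\pm\dot{\cal P}=\pm\left[\,2\,\partial_\pm p\cdot\partial_\pm q-U(u)+U(v)\right]_{x=0}.$$
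Hence ${\cal E}+f+g$ is conserved, and so is ${\cal P}+f-g$ provided
\begin{equation}\label{condition}
\tfrac12\{f,g\}=U(u)-U(v).
\end{equation}

\section{The defect potential}

\subsection{A solution for any root system}

Put $q_{ab}=q_a-q_b$, let $\sigma\ne0$ be a constant, and take
\begin{equation}\label{solution}
X_a=\frac1\sigma\prod_{b<a}(\sinh q_{ab})^{-\beta_a\cdot\beta_b^\vee},\qquad
Y_a=\frac{4n_a\sigma}{d_a}\prod_{b>a}(\sinh q_{ab})^{-\beta_a\cdot\beta_b^\vee}.
\end{equation}
All the exponents are integers. The variables range over the region where $\sinh q_{ab}\ne0$ whenever $a\ne b$ and $\beta_a\cdot\beta_b\neq0$, so $f_a$ and $g_a$ are finite and non-zero. Their product is
$$f_ag_a=\frac{4n_a}{d_a}\,e^{\beta_a\cdot p}R_a,\qquad R_a=\prod_{b\ne a}(\sinh q_{ab})^{-\beta_a\cdot\beta_b^\vee}.$$

\p To verify \eqref{condition}, start from
$$\{f_a,g_b\}=f_ag_b\left(d_b\,\partial_b\ln X_a+d_a\,\partial_a\ln Y_b\right).$$
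For $b>a$ both terms in the parentheses vanish. For $b<a$ they are $\beta_a\cdot\beta_b\coth q_{ab}$ and $\beta_a\cdot\beta_b\coth q_{ba}$, which cancel. Therefore
\begin{equation}\label{diagonal}
\{f_a,g_b\}=4\,\delta_{ab}\,n_a\,e^{\beta_a\cdot p}\,\partial_aR_a.
\end{equation}
To sum the diagonal terms, introduce an auxiliary variable $y$ and the functions
$$\Phi_i(y)=\prod_b\left(\sinh(y-q_b)\right)^{-\alpha_i\cdot\beta_b^\vee}.$$
By \eqref{balance} the exponents add to zero, so $\Phi_i$ is rational in $e^{2y}$ and tends to $e^{\pm\alpha_i\cdot q}$ as $y\to\pm\infty$. Its only poles, modulo $\ii\pi$, are double poles at $y=q_a$ with $a\in i$. Subtracting the principal parts leaves a constant, and the two limits then give
\begin{gather}
\Phi_i(y)=\cosh(\alpha_i\cdot q)+\sum_{a\in i}\left(\frac{R_a}{\sinh^2(y-q_a)}+\partial_aR_a\,\coth(y-q_a)\right),\label{partial}\\
\sum_{a\in i}\partial_aR_a=\sinh(\alpha_i\cdot q).\label{residue}
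\end{gather}
Combining \eqref{diagonal} with \eqref{residue},
$$\tfrac12\{f,g\}=2\sum_in_ie^{\alpha_i\cdot p}\sinh(\alpha_i\cdot q)=U(u)-U(v),$$
which proves (i).

\p A common shift of all the $q_a$ leaves the Lagrangian unchanged, so $\sum_a\lambda_a/d_a$ is conserved. Its value can be absorbed into $\sigma$, which leaves $M-1$ effective pairs of variables and one parameter.

\subsection{A positive real form}

Every affine diagram except the odd cycles $a_{2k}^{(1)}$ can be coloured black and white so that neighbours have different colours. Set $q_a=z_a$ for white roots and $q_a=z_a+\ii\pi/2$ for black roots, and let
$$\nu=\sum_{\rm black}\beta_a^\vee=-\sum_{\rm white}\beta_a^\vee,\qquad\text{so that}\quad\alpha_i\cdot\nu=\pm2m_i.$$
The field $\tilde v=v+\ii\pi\nu$ has the same bulk Lagrangian as $v$, and $u-\tilde v=2\sum_a\beta_a^\vee z_a$.

\p With $\tilde p=(u+\tilde v)/2$ one has $e^{\beta_a\cdot p}=(-1)^{m_a}e^{\beta_a\cdot\tilde p}$. In $R_a$, the roots of the opposite colour contribute factors $\pm\ii\cosh(z_a-z_b)$, all with the same sign and with total exponent $2m_a$. They supply a second $(-1)^{m_a}$, so $f_ag_a>0$ for real $\tilde p$ and $z_b$. The constant phases of $f_a$ and $g_a$ are thus opposite, and a constant shift of $\lambda_a$ removes both. These shifts change the kinetic terms only by total derivatives.

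\p The outcome is a simple rule: in \eqref{solution}, replace $\sinh$ by $\cosh$ whenever $\beta_a\ne\beta_b$, and take all variables real. Every $f_a$ and $g_a$ is then positive, and hence so is the total energy.

\subsection{Examples}

In the real form, drop the tildes and write $C_{ab}=\cosh(z_a-z_b)$, $S_{ab}=\sinh(z_a-z_b)$. For the sinh-Gordon model $\beta_1=-\beta_2=1$ and $q=2(z_1-z_2)$. With $\lambda_1=-\lambda_2=\lambda$,
$$f=\frac1\sigma\left(e^{p-\lambda}+e^{-p+\lambda}\cosh^2\frac q2\right),\qquad g=8\sigma\left(e^{\lambda}\cosh^2\frac q2+e^{-\lambda}\right).$$
After shifting $\lambda$ and rescaling $\sigma$, this is the defect of \cite{cz} with their parameter $\tau$ set to zero.

\p For $g_2^{(1)}$ take $\alpha_0^2=\alpha_1^2=2$ and $\alpha_2^2=2/3$, so that $n=(1,2,3)$ and $m=(1,2,1)$. The list $(\alpha_0,\alpha_1,\alpha_1,\alpha_2)$ gives $q=\alpha_0z_1+\alpha_1(z_2+z_3)+3\alpha_2z_4$ and
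\begin{align*}
\sigma f&=e^{\alpha_0\cdot p-\lambda_1}+e^{\alpha_1\cdot p}\left(e^{-\lambda_2}C_{12}+e^{-\lambda_3}\frac{C_{13}}{S_{23}^2}\right)+e^{\alpha_2\cdot p-\lambda_4}C_{24}C_{34},\\
g/\sigma&=4e^{\lambda_1}C_{12}C_{13}+8\left(e^{\lambda_2}\frac{C_{24}^3}{S_{23}^2}+e^{\lambda_3}C_{34}^3\right)+36\,e^{\lambda_4}.
\end{align*}
For $f_4^{(1)}$, $e_6^{(1)}$, $e_7^{(1)}$, $e_8^{(1)}$, $d_4^{(3)}$ and $e_6^{(2)}$ the sums have $9$, $12$, $18$, $30$, $6$ and $12$ terms, respectively.

\section{B\"acklund transformations and an interpolating field}

Now let $q_a,\lambda_a$ depend on $x$ as well as $t$, impose \eqref{pq} everywhere, and consider
\begin{equation}\label{BT}
\begin{aligned}
\partial_+q_a&=-\frac{d_a}2f_a,&\qquad \partial_+\lambda_a&=-\frac{d_a}2\,\partial_af,\\
\partial_-q_a&=\frac{d_a}2g_a,&\qquad \partial_-\lambda_a&=\beta_a\cdot\partial_-p-\frac{d_a}2\,\partial_ag.
\end{aligned}
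\end{equation}
If $v$ is a given solution of the field equation and $p=v+q$, this is a first order system for $q_a,\lambda_a$. Since it gives $\partial_+g_a=\frac12\{g_a,f\}$, \eqref{diagonal} shows that
\begin{equation}\label{poles}
\partial_+q_a\,\partial_-q_a=-n_ad_a\,e^{\beta_a\cdot p}R_a,\qquad
\partial_+\partial_-q_a=-n_ad_a\,e^{\beta_a\cdot p}\,\partial_aR_a.
\end{equation}
Then \eqref{residue} gives $2\partial_+\partial_-q=U'(v)-U'(u)$. Thus $u=v+2q$ also satisfies the field equation, and
\begin{equation}\label{peq}
\partial_+\partial_-p+\tfrac12\left(U'(u)+U'(v)\right)=0.
\end{equation}

\p The system \eqref{BT} is compatible. If $w$ is any of the $q_a,\lambda_a$, it reads $\partial_\pm w=\{w,h_\pm\}$ with $h_+=f/2$ and $h_-=g/2-q\cdot\partial_-p$, where $p$ and its derivatives are held fixed inside brackets. By the Jacobi identity, $\partial_+(\partial_-w)-\partial_-(\partial_+w)=\{w,h_0\}$, where
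\begin{align*}
h_0&=\{h_-,h_+\}-q\cdot\partial_+\partial_-p-\tfrac12\,\partial_-p\cdot\sum_a\beta_af_a\\
&=-q\cdot\partial_+\partial_-p-\tfrac12\left(U(p+q)-U(p-q)\right).
\end{align*}
The second line uses \eqref{condition}. It does not involve $\lambda_a$, and its derivatives $\partial_a$ vanish by \eqref{peq}. By the Frobenius theorem, \eqref{BT} has a local solution for any values of $q_a,\lambda_a$ at one point. It is therefore a B\"acklund transformation.

\p Any solution of \eqref{BT} satisfies \eqref{dc} at $x=0$. Conversely, given a solution of the defect problem, the last two conditions in \eqref{dc} are the $t$-components of \eqref{BT}, so $q_a,\lambda_a$ extend to a solution of \eqref{BT} for small $x\geq0$. Along $x=0$ the resulting field $v+2\sum_a\beta_a^\vee q_a$ has the same value as $u$ and, by the first condition, the same $x$-derivative. The field equation then makes all their derivatives agree there. This proves (ii). It also shows that \emph{any local identity implied by \eqref{BT} holds at the defect}.

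\p The meaning of the $q_a$ appears on introducing the field
\begin{equation}\label{phi}
\phi(y)=p-\sum_a\beta_a^\vee\ln\sinh(y-q_a),\qquad e^{\alpha_i\cdot\phi(y)}=e^{\alpha_i\cdot p}\,\Phi_i(y).
\end{equation}
Only its derivatives and these exponentials will be needed. They are rational in $e^{2y}$, and tend to those of $u$ as $y\to+\infty$ and to those of $v$ as $y\to-\infty$. For arbitrary functions $p$ and $q_a$, \eqref{partial} gives
\begin{equation}\label{identity}
\begin{aligned}
\partial_+\partial_-\phi+U'(\phi)={}&\partial_+\partial_-p+\tfrac12\left(U'(u)+U'(v)\right)\\
&+\sum_a\beta_a^\vee\,\frac{\partial_+q_a\,\partial_-q_a+n_ad_ae^{\beta_a\cdot p}R_a}{\sinh^2(y-q_a)}\\
&+\sum_a\beta_a^\vee\left(\partial_+\partial_-q_a+n_ad_ae^{\beta_a\cdot p}\,\partial_aR_a\right)\coth(y-q_a).
\end{aligned}
\end{equation}
Hence \eqref{poles} and \eqref{peq} hold if and only if \emph{$\phi(y)$ solves the Toda equation for every $y$}.

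\p Nothing is lost in passing from \eqref{BT} to \eqref{poles}. Given \eqref{poles}, define $\lambda_a$ by $g_a=2\partial_-q_a/d_a$. The first relation gives $f_a=-2\partial_+q_a/d_a$. The second gives $\partial_+g_a=\frac12\{g_a,f\}$ and $\partial_-f_a=\frac12\{f_a,g\}$, which are the two equations for $\lambda_a$.

\p One further consequence will be needed. The logarithmic derivative of the first relation in \eqref{poles}, combined with the second, yields
\begin{equation}\label{bethe}
\partial_-\ln g_a=\beta_a\cdot J_a(q_a),\qquad J_a(y)=\partial_-p+\sum_{b\ne a}\beta_b^\vee\,\partial_-q_b\,\coth(y-q_b).
\end{equation}

\section{The defect matrix and the higher spin charges}

\subsection{Zero curvature}

Let $L$ be the loop algebra of the diagram, that is, the derived affine Kac--Moody algebra modulo its centre \cite{kac}. It is generated by commuting elements $h\in\mathbb C^r$ and by $E_i,F_i$, with
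$$[h,E_i]=(\alpha_i\cdot h)E_i,\qquad [h,F_i]=-(\alpha_i\cdot h)F_i,\qquad [E_i,F_j]=\delta_{ij}\alpha_i,$$
and the Serre relations, among them $(\ad E_i)^{1-\alpha_j\cdot\alpha_i^\vee}E_j=0$ for $i\neq j$. Grade $L=\oplus_nL_n$ by giving $E_i$ and $F_i$ degrees $1$ and $-1$. Let $N$ be the group of formal exponentials $\exp(k_1+k_2+\cdots)$ with $k_n\in L_n$. In a matrix representation these are power series in the spectral parameter.

\p The field equation is the condition $[\partial_+-A_+,\partial_--A_-]=0$ for
$$A_+[\phi]=\sum_ie^{\alpha_i\cdot\phi}E_i,\qquad A_-[\phi]=\partial_-\phi+\Lambda,\qquad\Lambda=-\sum_in_iF_i.$$
Gauge transformations are written $A_\pm^G=G^{-1}A_\pm G-G^{-1}\partial_\pm G$. The plan is to remove the poles of $A_\pm[\phi(y)]$ in $y$, first one at a time and then all together. For the moment the $q_a$ are assumed distinct modulo $\ii\pi$.

\p For a solution of \eqref{BT} and $a\in i$, write $E_a=E_i$ and define
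$$G_a=\exp(\psi_aE_a),\qquad\psi_a=-\frac{g_a}{2n_a}\coth(y-q_a)=-\frac{\partial_-q_a}{n_ad_a}\coth(y-q_a).$$
Then \emph{$A_\pm[\phi(y)]^{G_a}$ is regular at $y=q_a$}. To see this, consider first
$$A_+^{G_a}=\left(e^{\alpha_i\cdot\phi}-\partial_+\psi_a\right)E_i+\sum_{j\ne i}e^{\alpha_j\cdot\phi}\,e^{-\psi_a\,\ad E_i}E_j.$$
By \eqref{poles} and \eqref{partial}, $\partial_+\psi_a$ has the same principal part at $q_a$ as $e^{\alpha_i\cdot\phi}$. By the Serre relations, $e^{-\psi_a\ad E_i}E_j$ has a pole of order at most $-\alpha_j\cdot\alpha_i^\vee$, which is exactly the order of the zero of $\Phi_j$ at $q_a$. For the other component, $\partial_-\phi=J_a-n_a\psi_a\beta_a$, so
\begin{align*}
A_-^{G_a}&=\Lambda+\partial_-\phi+n_a\psi_a\beta_a+\left(\psi_a\,\beta_a\cdot\partial_-\phi+n_ad_a\psi_a^2-\partial_-\psi_a\right)E_a\\
&=\Lambda+J_a(y)+\left(\psi_a\left(\beta_a\cdot J_a(y)-\partial_-\ln g_a\right)-\frac{d_ag_a^2}{4n_a}\right)E_a.
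\end{align*}
This is regular at $y=q_a$ by \eqref{bethe}.

\p Let $\F$ be the space of rational functions of $e^{2y}$ that have poles only at the points $y=q_a$, are finite at $y=+\infty$ and vanish at $y=-\infty$. There is exactly one element of $\F$ with any prescribed principal parts. Now seek $K(y)=\exp(k_1+k_2+\cdots)$, with $k_n\in\F\otimes L_n$, such that
\begin{equation}\label{RH}
G_a^{-1}K(y)\ \text{ is regular at }y=q_a\text{ for each }a.
\end{equation}
By the Campbell--Hausdorff formula, the part of $\ln(G_a^{-1}K)$ of degree $n$ is $k_n$ plus a Lie polynomial in $\psi_aE_a,k_1,\dots,k_{n-1}$. Thus \eqref{RH} prescribes the principal parts of $k_n$ in terms of lower degrees, and it has a unique solution.

\p Since $A^{K}=(A^{G_a})^{G_a^{-1}K}$, each graded component of $A_\pm[\phi(y)]^{K(y)}$ is regular at every $q_a$. It is also rational in $e^{2y}$, regular elsewhere and finite at $y=\pm\infty$. It is therefore constant, and evaluating it at $y=-\infty$ gives
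\begin{equation}\label{gauge}
A_\pm[\phi(y)]^{K(y)}=A_\pm[v].
\end{equation}
At $y=+\infty$ this says that $K=K(+\infty)$ satisfies
\begin{equation}\label{zc}
\partial_\pm K=A_\pm[u]\,K-K\,A_\pm[v].
\end{equation}
The sum of these two equations at $x=0$ is the zero curvature condition for a defect \cite{bcz,bristow}. The defect matrix $K$ depends only on $q_a$ and $\lambda_a$, and the first two steps of the recursion give
$$\ln K=-\sum_a\frac{g_a}{n_a}E_a+\sum_{a<b}\frac{g_ag_b}{2n_an_b}\coth q_{ab}\,[E_a,E_b]+\cdots.$$

\p It remains to allow coincidences among $q_a$ whose roots are mutually orthogonal. The corresponding $E_a$ commute, so for such a cluster \eqref{RH} says that $(\prod G_a)^{-1}K$ is regular inside a small circle surrounding it. The recursion then expresses $k_n$ by Cauchy integrals over fixed circles, and so $K$ stays analytic when the points merge. Equation \eqref{zc}, and the conservation laws deduced below, extend by continuity.

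\subsection{Conserved charges}

The following facts about the bulk theory are standard \cite{kac,ds,wilson,ot}. The kernel $\mathfrak s$ of $\ad\Lambda$ is a graded abelian subalgebra, whose degrees are the exponents of the affine algebra, and $L=\mathfrak s\oplus[\Lambda,L]$. There is an element $S[\phi]\in N$, with components polynomial in $\partial_-\phi,\partial_-^2\phi,\dots$, such that for any solution $\phi$
$$A_-[\phi]^{S[\phi]}=\Lambda+I_-[\phi],\qquad A_+[\phi]^{S[\phi]}=I_+[\phi],$$
where the components of $I_\pm$ have positive degree and lie in $\mathfrak s$. Zero curvature becomes $\partial_+I_-=\partial_-I_+$. The components of $I_\pm$, together with their images under $x\to-x$, are the conserved currents of the local hierarchy.

\p Define $\Omega(y)$ by
\begin{equation}\label{Omega}
e^{\Omega(y)}=S[\phi(y)]^{-1}\,K(y)\,S[v].
\end{equation}
Its components belong to $\F$, and by \eqref{gauge} the element $e^{\Omega}$ transforms the abelianised connection of $\phi(y)$ into that of $v$. Suppose the components of $\Omega$ of degree less than $n$ lie in $\mathfrak s$. The terms of degree $n-1$ in $(\Lambda+I_-[\phi(y)])^{e^\Omega}=\Lambda+I_-[v]$ then show that $[\Lambda,\Omega_n]\in\mathfrak s$. Since $\mathfrak s\cap[\Lambda,L]=0$, it follows that $\Omega_n\in\mathfrak s$. By induction all the components lie in $\mathfrak s$, and hence
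\begin{equation}\label{transport}
I_\pm[\phi(y)]-I_\pm[v]=\partial_\pm\Omega(y).
\end{equation}
Equations \eqref{poles} and \eqref{peq} are unchanged by $x\to-x$. Therefore a relation \eqref{transport}, with $\Omega\in\F$, also holds for each reflected current.

\p From now on let $I_\pm$ be any one current from either family, with its constant vacuum value subtracted, and let $\Omega$ be the corresponding function. Put
\begin{equation}\label{charge}
Q=\frac12\int_{-\infty}^0dx\,(I_+-I_-)[u]+\frac12\int_0^\infty dx\,(I_+-I_-)[v]-\Omega(+\infty)\big|_{x=0}.
\end{equation}
The time derivative of the two integrals is the value of $\frac12(I_++I_-)[u]-\frac12(I_++I_-)[v]$ at $x=0$. By \eqref{transport} this equals $\partial_t\Omega(+\infty)$, so $Q$ is conserved. The defect term is determined algebraically by \eqref{RH} and \eqref{Omega}. It involves only $q_a$, $\lambda_a$ and finitely many derivatives of the fields at $x=0$. This proves (iii).

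\section{The charges as commuting Hamiltonians}

On the space of solutions of the defect problem, the Lagrangian \eqref{lagrangian} defines the two-form
\begin{gather*}
\varpi=\int_{-\infty}^0dx\,\delta u_t\wedge\delta u+\int_0^\infty dx\,\delta v_t\wedge\delta v+\varpi_D,\\
\varpi_D=2\,\delta q\wedge\delta p+4\sum_a\frac{\delta\lambda_a\wedge\delta q_a}{d_a},
\end{gather*}
where scalar products are understood. To prove (iv), it will be shown that each charge $Q$ has a vector field $\Xi$, tangent to this space, such that $\iota_\Xi\varpi=\delta Q$ and $\Xi Q'=0$ for every other charge $Q'$.

\p The bulk version of this statement will be used in its local form \cite{ds,wilson,ot}. Let $\omega_\pm=\pm\,\partial_\pm\delta\phi\wedge\delta\phi$. Each current $I$ has a symmetry $\Xi\phi=\xi[\phi]$ of the field equation, polynomial in the derivatives of $\phi$, such that for every current $I'$ of the hierarchy
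\begin{equation}\label{bulk}
\iota_\Xi\,\omega_\pm=\delta I_\pm+\partial_\pm\eta,\qquad \Xi I'_\pm=\partial_\pm\zeta.
\end{equation}
Here $\eta$ and $\zeta$ are polynomial in the $e^{\alpha_i\cdot\phi}$ and the derivatives of $\phi$, and $\eta$ is also linear in $\delta\phi$ and its derivatives. The first relation is Noether's theorem. The second holds because each flow acts on $A_\pm$ as an infinitesimal gauge transformation with a local parameter, and so changes the abelianised connection by a derivative.

\p The first step is to extend $\Xi$ to the defect variables. Take the $q_a$ distinct. The function $\xi[\phi(y)]$ is rational in $e^{2y}$, is finite at $y=\pm\infty$, and solves
$$\partial_+\partial_-\xi=-\sum_jn_j\alpha_j\,(\alpha_j\cdot\xi)\,e^{\alpha_j\cdot\phi(y)}.$$
Suppose its leading singularity at $q_a$ is $c\,(y-q_a)^{-k}$. Comparing poles of order $k+2$ and using \eqref{poles} gives $k(k+1)c=(\beta_a\cdot c)\beta_a^\vee$. Hence $k=1$ and $c$ is parallel to $\beta_a$. The partial fraction expansion therefore has the form
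$$\xi[\phi(y)]=\Xi p+\sum_a\beta_a^\vee\,(\Xi q_a)\coth(y-q_a),$$
and this defines $\Xi p$ and $\Xi q_a$.

\p The right hand side is exactly the variation of \eqref{phi}. Linearising the identity \eqref{identity} shows that this variation preserves \eqref{poles} and \eqref{peq}. It therefore preserves \eqref{BT}, once $\Xi\lambda_a$ is defined through $g_a=2\partial_-q_a/d_a$. The limits $y\to\pm\infty$ give $\Xi u=\xi[u]$ and $\Xi v=\xi[v]$. Thus the bulk flows on the two half-lines, together with $\Xi q_a$ and $\Xi\lambda_a$, preserve the defect conditions.

\p The second step is to recover $\varpi_D$ from the poles of $\omega_-[\phi(y)]$. Substitute
$$\delta\phi=\delta p+\sum_b\beta_b^\vee\,\delta q_b\coth(y-q_b).$$
The triple pole at $q_a$ is absent because $\delta q_a\wedge\delta q_a=0$. The coefficient of the double pole is $w_a\,\partial_-q_a$, where
$$w_a=\Big(\beta_a^\vee\cdot\delta p+\sum_{b\neq a}c_{ab}\,\delta q_b-\frac2{d_a}\,\delta\ln g_a\Big)\wedge\delta q_a,\qquad c_{ab}=\beta_a^\vee\cdot\beta_b^\vee\coth q_{ab}.$$
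Hence, with $W(y)=\sum_aw_a\left(1+\coth(y-q_a)\right)$, the difference $\omega_-[\phi(y)]-\partial_-W(y)$ has at most simple poles. From \eqref{solution},
$$\frac1{d_a}\,\delta\ln g_a\wedge\delta q_a=\Big(\frac{\delta\lambda_a}{d_a}+\sum_{b>a}c_{ab}\,\delta q_b\Big)\wedge\delta q_a.$$
Since $c_{ab}$ is antisymmetric, it cancels from $\sum_aw_a$, leaving
$$W(+\infty)=2\sum_aw_a=-\varpi_D.$$

\p Finally, $\partial_-$ raises the order of any pole at $y=q_a$ by one, because $\partial_-q_a\ne0$. Consequently, \emph{if $Z\in\F$ and $\partial_-Z$ has at most simple poles, then $Z=0$}. By \eqref{transport} and \eqref{bulk} this applies to both
$$Z_1=\iota_\Xi W(y)-\delta\Omega(y)-\eta[\phi(y)]+\eta[v],\qquad Z_2=\Xi\,\Omega'(y)-\zeta[\phi(y)]+\zeta[v].$$
Integrating \eqref{bulk} over the two half-lines, and evaluating $Z_1,Z_2$ at $x=0$ and $y=+\infty$, now gives
$$\iota_\Xi\varpi-\delta Q=-Z_1=0,\qquad \Xi Q'=-Z_2=0.$$
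Spatial infinity does not contribute, since $\eta$ vanishes there and $\zeta$ takes the same value on all vacua.

\p When several $q_a$ with orthogonal roots merge, each $\Xi q_a$ is a component of the contour integral of $\xi[\phi(y)]$ around the cluster. It stays regular, and the result extends by continuity. This proves (iv).

\section{A wave passing the defect}

\subsection{The ground state}

Consider the real form of section 3.2, and fix an ordering of the $z_a$ belonging to each node. On the resulting convex region define
\begin{equation}\label{master}
\Psi=\sum_{a<b}\beta_a^\vee\cdot\beta_b^\vee\,\ln|\sinh q_{ab}|.
\end{equation}
Its second variation is $-\sum_{a<b}\ell_{ab}(\delta z_a-\delta z_b)^2$, where $\ell_{ab}=\beta_a^\vee\cdot\beta_b^\vee/\sinh^2q_{ab}$. Both $\ell_{ab}$ and $c_{ab}$ are understood to vanish for $a=b$ and for orthogonal roots. In all other cases $\ell_{ab}>0$, because for neighbouring roots the numerator and denominator are both negative. Since the diagram is connected, $\Psi$ is strictly concave modulo the common shift.

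\p Using $\ln|\sinh z|\le|z|$, $\ln\cosh z\ge|z|-\ln2$ and \eqref{balance},
$$\Psi\le{\rm const}+\sum_{a<b}\beta_a^\vee\cdot\beta_b^\vee\,|z_a-z_b|={\rm const}-\int_{-\infty}^{\infty}ds\,\Big|\sum_{z_a<s}\beta_a^\vee\Big|^2.$$
No proper non-empty part of the list of coroots sums to zero, as the $m_i$ have no common factor. So $\Psi\to-\infty$ when the $z_a$ spread apart, and it does so also at the walls of the region. It therefore has a maximum $q_a=q_a^0$, unique up to the common shift.

\p Now $\partial_a\ln R_a=-d_a\,\partial\Psi/\partial z_a$, so $\partial_aR_a=0$ at the maximum. By \eqref{residue} the real discontinuity $u-\tilde v$ vanishes there, and one may take $u=\tilde v=0$. Put $\rho_a=n_ad_ae^{\beta_a\cdot p}R_a>0$. Then \eqref{partial} gives
$$\sum_jn_j\alpha_je^{\alpha_j\cdot\phi(y)}=\sum_b\frac{\beta_b^\vee\,\rho_b}{\sinh^2(y-q_b)}.$$
Take the scalar product with $\beta_a$, subtract $2\rho_a/\sinh^2(y-q_a)$ and let $y\to q_a$. On the left the terms of the neighbouring nodes vanish, and what remains is $\rho_a\,\partial_a^2\ln R_a=d_a\rho_a\sum_b\ell_{ab}$. The right hand side tends to $d_a\sum_b\ell_{ab}\rho_b$. Thus $\sum_b\ell_{ab}(\rho_a-\rho_b)=0$ for all $a$. Applying this at the largest $\rho_a$, and using connectedness, shows that all the $\rho_a$ have a common value $\kappa^2$, with $\kappa>0$.

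\p It follows that \eqref{poles} is solved, for any real $\vartheta$, by
$$u=\tilde v=0,\qquad q_a=q_a^0+\kappa\,(t\sinh\vartheta-x\cosh\vartheta).$$
Here $d_af_a=2\kappa e^{-\vartheta}$ and $d_ag_a=2\kappa e^{\vartheta}$, and $\vartheta$ is fixed by $\sigma$ and the conserved quantity $\sum_a\lambda_a/d_a$. Only the common shift depends on time. In the $g_2^{(1)}$ example, $z_1=z_4=0$, $z_2=-z_3$, $\tanh^2z_2=1/3$ and $\kappa^2=3/2$.

\p This solution has the least energy for the given ordering and value of $\sum_a\lambda_a/d_a$. Indeed, let $D=\sum_a1/d_a$ and apply the arithmetic--geometric mean inequality, with weights $1/(Dd_a)$, to the numbers $d_af_a$ and to the numbers $d_ag_a$. The field $\tilde p$ drops out by \eqref{balance}, leaving
$$f\ge C_1\,e^{-\Psi/D},\qquad g\ge C_2\,e^{-\Psi/D},$$
where $C_1,C_2>0$ are constants of the motion. The solution above gives equality in both, maximises $\Psi$ and has no bulk energy. The same bounds show that $\Psi$ stays bounded below in any motion of finite energy, so the singularities of the potential are never approached.

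\subsection{Transmission}

Linearise \eqref{BT} about the ground state, taking $\delta v$ to be a plane wave solution proportional to $e^{\ii(kx-\omega t)}$. The vector $\chi=(\delta q_a,\delta\lambda_a)$ obeys equations with constant coefficients,
$$\partial_\pm\chi={\sf M}_\pm\chi+b_\pm e^{\ii(kx-\omega t)}.$$
With $\mu_\pm=-\ii(\omega\mp k)$, compatibility means $[{\sf M}_+,{\sf M}_-]=0$ and $(\mu_+-{\sf M}_+)b_-=(\mu_--{\sf M}_-)b_+$. Apart from finitely many values of $\mu_-$, both equations are therefore solved by $\chi=(\mu_--{\sf M}_-)^{-1}b_-e^{\ii(kx-\omega t)}$. Then $\delta u=\delta v+2\delta q$ is a plane wave with the same $k$ and $\omega$, and the defect conditions are met with no reflected wave.

\p The amplitudes are related by linearising \eqref{bethe}. With $\mu=\mu_-e^{-\vartheta}/\kappa$, it becomes
$$\sum_b{\sf H}_{ab}\,\delta q_b=\mu\,\beta_a^\vee\cdot\delta p,\qquad
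{\sf H}_{ab}=\Big(\frac{\mu^2}{d_a}+\sum_{c}\ell_{ac}\Big)\delta_{ab}-\ell_{ab}-\mu\,c_{ab}.$$
Hence $\delta v=T\,\delta u$, where
\begin{equation}
T=(1-{\sf B})(1+{\sf B})^{-1},\qquad{\sf B}=\mu\sum_{a,b}\beta_a^\vee\,({\sf H}^{-1})_{ab}\,(\beta_b^\vee)^{\rm T}.
\end{equation}
Since $\mu$ is imaginary and $c_{ab}$ is real and antisymmetric, ${\sf H}$ is hermitian and $T$ is unitary. For large $\mu$, $\mu{\sf B}$ tends to the positive definite matrix $\sum_ad_a\beta_a^\vee(\beta_a^\vee)^{\rm T}$, so every species of wave suffers a non-trivial phase shift. For the sinh-Gordon model ${\sf B}=4\mu/(\mu^2+4)$ and $T=(\mu-2)^2/(\mu+2)^2$.

\section{Comments and conclusions}

Every affine Toda field theory supports a Lagrangian defect that conserves momentum and retains the local hierarchy of commuting charges. The step that brings in the exceptional models is to attach $m_i$ pairs of variables to the $i$th node. The $q_a$ are then the poles of a family of bulk solutions \eqref{phi} running from $v$ to $u$, and the integrability properties follow from the fact that a rational function without poles is constant. In the ground state, $\phi(y)$ is a travelling wave joining two vacua. This accords with the observation in \cite{cz} that the sine-Gordon defect at $\tau=0$ scatters like a soliton.

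\p No classification is claimed, and the number of defect variables is not always the least possible. The Tzitz\'eica defect of \cite{cz} and the $d_4^{(1)}$ defect of \cite{bb} use fewer, and it would be interesting to know whether smaller defects exist for the exceptional models. In the other direction, the proofs of (i)--(iv) use only \eqref{balance}, so they apply equally when each $\alpha_i$ is repeated $km_i$ times for any positive integer $k$.

\p The defect matrix has been constructed as a formal series in the spectral parameter, which is all the conservation laws require. Its closed form, the soliton delays and the quantum transmission matrices have not been calculated here. For the last of these, the difference operators of \cite{gklo} offer a natural starting point.

\end{document}
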